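\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\labe}{\mathcal{L}}
\newcommand{\bool}{\mathcal{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ul}{\underline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
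\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$C^*$-algebras of labelled graphs -- non-stable $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Murray--von Neumann monoid of the $C^*$-algebra of every weakly left-resolving normal labelled space. Its group completion gives the $K_0$-formula of Bates, Carlsen and Pask. The computation rests on a $C^*$-algebraic version of a theorem of Bergman, which also proves the conjecture of Ara and Goodearl on projections in $C^*$-algebras of separated graphs.

We then show that if a unital corner of a labelled graph algebra has no non-zero representation of dimension less than $d$, then the homotopy groups of its unitary group agree with its $K$-groups in degrees up to $2d-2$. This range is sharp. In particular all such corners are $K_1$-bijective, and they are $K$-stable exactly when they have no non-zero finite-dimensional representation.
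\end{abstract}

\maketitle

\section{Introduction}

Our aim is to compute the non-stable $K$-theory of the $C^*$-algebra $\fA=C^*(E,\labe,\bool)$ of a weakly left-resolving normal labelled space. Bates, Carlsen and Pask \cite[Theorem 4.4]{BCP} identified $K_0(\fA)$ and $K_1(\fA)$ with the cokernel and kernel of an explicit map $1-\Phi$. We prove three results about projections and unitaries before stabilisation, with no further hypothesis on the labelled space. First, we give a presentation of the monoid $V(\fA)$ of equivalence classes of projections (see Theorem \ref{thm:V}). This determines the positive cone of $K_0(\fA)$, but carries more information. Second, two projections are equivalent as soon as they generate the same ideal and have the same class in $K_0$ of that ideal (see Theorem \ref{thm:cancel}). Third, if $\fB=pM_n(\fA)p$ has no non-zero representation of dimension less than $d$, then the natural map
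\[
\pi_k(U(\fB))\to K_{k+1}(\fB)
\]
is bijective for $k\le 2d-2$ and surjective for $k=2d-1$ (see Theorem \ref{thm:U}). Neither bound can be raised, for any $d$. Taking $d=1$ shows that $U(\fB)/U_0(\fB)\cong K_1(\fB)$ always holds.

The formula of \cite{BCP} was extended to Boolean dynamical systems in \cite{COP}. Carlsen and Kang \cite{CK} extended it to relative generalised Boolean dynamical systems and found explicit generators for $K_1$. These results concern the stable groups. On the non-stable side, Ara, Moreno and Pardo \cite{AMP} computed $V(C^*(E))$ for row-finite directed graphs and showed that it is separative, and Boyle and Handelman \cite{BH} found the order on $K_0$ for crossed products of zero-dimensional systems by $\Z$. Both classes consist of labelled graph algebras. Homotopy groups of unitary groups were studied by Rieffel \cite{Rie} and Thomsen \cite{Tho}. They are known to be stable for $\mathcal Z$-stable algebras (a theorem of Jiang, see \cite{Hua}), but labelled graph algebras need not be $\mathcal Z$-stable, nor have real rank zero or stable rank one. Even $K_1$-injectivity can fail for simple algebras \cite{Toms} and for properly infinite ones \cite{RRT}.

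To compute $V(\fA)$ we approximate $\fA$ by $C^*$-algebras which are universal for finitely many isomorphisms between projective modules. Bergman \cite{Ber} computed the monoid $V$ of the corresponding universal rings. In the language of separated graphs, Ara and Goodearl conjectured that the $C^*$-algebras have the same monoid (\cite[7.6]{AG}, restated as \cite[Conjecture 6.1]{Ara}). We prove this conjecture (see Theorem \ref{thm:bergman} and Corollary \ref{cor:AG}).

Several of our tools are borrowed. The linearisation in Section \ref{sec:pres} is the usual realisation of a polynomial as a transfer function. Lemma \ref{lem:lmi} is a variant, with indefinite scalings, of the matrix inequalities of robust control theory; see \cite{BGH}. Lemma \ref{lem:beurling} is a version with parameters of the Beurling--Lax theorem and its Fock space form \cite{Pop}, used much as in the Grassmannian model of loop groups \cite{PS}.

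Section \ref{sec:bg} fixes notation. Section \ref{sec:pres} treats the universal algebras, and Section \ref{sec:proj} applies the result to labelled spaces. In Section \ref{sec:transfer} we represent families of unitaries by finite-dimensional data, and in Section \ref{sec:perturb} we put these data in general position. Section \ref{sec:unitary} contains the theorems on cancellation and unitary groups. Section \ref{sec:examples} gives examples, including those which show sharpness.

\section{Labelled spaces and their monoids}\label{sec:bg}

We write $\N=\{0,1,2,\dots\}$. For a $C^*$-algebra $\fA$, the monoid $V(\fA)$ consists of the Murray--von Neumann classes of projections in matrix algebras over $\fA$. In the unital case we identify it with the monoid of isomorphism classes of finitely generated projective modules. The functor $V$ commutes with inductive limits.

\subsection*{Labelled spaces}
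Let $E$ be a directed graph and $\labe:E^1\to\mathcal A$ a map onto a countable alphabet. For $A\subseteq E^0$ and $a\in\mathcal A$ put
\[
r(A,a)=\{r(e):s(e)\in A,\ \labe(e)=a\},\qquad r(a)=r(E^0,a),
\]
and let $\labe(AE^1)$ be the set of labels of edges with source in $A$. A \emph{weakly left-resolving normal labelled space} $(E,\labe,\bool)$ is given by a collection $\bool$ of subsets of $E^0$ with the following properties. It is closed under finite unions, intersections and relative complements, it contains $r(a)$ and $r(A,a)$ for $A\in\bool$, and $r(A\cap B,a)=r(A,a)\cap r(B,a)$ for $A,B\in\bool$. Thus each $r(\cdot,a)$ is a Boolean homomorphism. Let $\bool_J$ consist of those $A\in\bool$ for which $\labe(AE^1)$ is finite and which contain no non-empty member of $\bool$ made up of sinks.

\subsection*{The $C^*$-algebra and its $K$-theory}
The algebra $\fA=C^*(E,\labe,\bool)$ is universal for projections $p_A$ ($A\in\bool$) and partial isometries $s_a$ ($a\in\mathcal A$) such that
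\begin{itemize}
\item[(i)] $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(ii)] $p_As_a=s_ap_{r(A,a)}$;
\item[(iii)] $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$;
\item[(iv)] $p_A=\sum_{a\in\labe(AE^1)}s_ap_{r(A,a)}s_a^*$ for $A\in\bool_J$.
\end{itemize}
By \cite[Theorem 4.4]{BCP}, $K_0(\fA)$ and $K_1(\fA)$ are the cokernel and kernel of the map
\begin{gather*}
1-\Phi:\operatorname{span}_\Z\{\chi_A:A\in\bool_J\}\to\operatorname{span}_\Z\{\chi_A:A\in\bool\},\\
(1-\Phi)(\chi_A)=\chi_A-\sum_{a\in\labe(AE^1)}\chi_{r(A,a)},
\end{gather*}
and $[p_A]_0$ corresponds to the class of $\chi_A$.

\subsection*{The monoid of a labelled space}
\begin{definition}
Let $M(E,\labe,\bool)$ be the commutative monoid generated by symbols $[A,F]$, with $A\in\bool$ and $F\subseteq\mathcal A$ finite, subject to the relations
\begin{itemize}
\item[(M1)] $[\emptyset,F]=0$, and $[A\cup B,F]=[A,F]+[B,F]$ if $A\cap B=\emptyset$;
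\item[(M2)] $[A,F]=[A,F\cup\{a\}]+[r(A,a),\emptyset]$ if $a\notin F$;
\item[(M3)] $[A,F]=0$ if $A\in\bool_J$ and $\labe(AE^1)\subseteq F$.
\end{itemize}
\end{definition}
The classes in $V(\fA)$ of the projections
\[
p_{A,F}=p_A-\sum_{a\in F}s_ap_{r(A,a)}s_a^*
\]
satisfy these relations. In the group completion, (M2) eliminates the symbols with $F\ne\emptyset$, and what remains is a presentation of $\coker(1-\Phi)$.

\section{$C^*$-algebras of monoid presentations}\label{sec:pres}

Fix a set $I$. In this section a \emph{space} is a finite-dimensional Hilbert space $X=\bigoplus_{i\in I}X_i$ graded by $I$, and $\dim X\in\N^{(I)}$ is its dimension vector. Subspaces and linear maps are graded. A \emph{presentation} $\cP$ is a family $(P_j,Q_j)_{j\in J}$ of pairs of non-zero spaces. Let $M(\cP)$ be the quotient of $\N^{(I)}$ by the relations $\dim P_j=\dim Q_j$.

Let $\fU=\fU(\cP)$ be the universal $C^*$-algebra generated by mutually orthogonal projections $e_i$ ($i\in I$) and the matrix entries of unitaries $u_j:\ul{P_j}\to\ul{Q_j}$ ($j\in J$), where
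\[
\ul X=\bigoplus_iX_i\otimes e_i\fU .
\]
If we put $X^\pi=\bigoplus_iX_i\otimes\ell^2$, then any choice of unitaries $P_j^\pi\to Q_j^\pi$ defines a representation $\pi$ of $\fU$ on $\bigoplus_i\ell^2$. In particular every $e_i$ is non-zero. A linear map $X\to Y$ induces a map $\ul X\to\ul Y$, which we call \emph{constant}. A \emph{polynomial} is a finite sum of composites of constant maps and maps $u_j,u_j^*$. Polynomials are dense among the module maps $\ul X\to\ul Y$.

Suppose for now that $I$ and $J$ are finite, and let $T:\ul X\to\ul Y$ be a left invertible polynomial. List the occurrences of the $u_j$ and $u_j^*$ in an expression for $T$ as $g_1,\dots,g_m$, so that within each composite they are listed in the order in which they are applied. Let $U=\bigoplus_kg_k:\ul P\to\ul Q$. The constant factors of $T$ give constant maps $\alpha:Q\to P$, $\beta:X\to P$, $\gamma:Q\to Y$ and $\delta:X\to Y$, with $\alpha$ strictly lower triangular, such that
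\[
T=\delta+\gamma(1-U\alpha)^{-1}U\beta .
\]
Put $N=Y\oplus P\oplus Q$ and $\Gamma=\{(0,\xi,U\xi):\xi\in\ul P\}\subseteq\ul N$, and define
\[
\rho:X\oplus Q\to N,\qquad \rho(x,\eta)=(\delta x+\gamma\eta,\ \beta x+\alpha\eta,\ \eta).
\]
Identify $\ul N/\Gamma$ with $\ul Y\oplus\ul Q$ by $(y,\xi,\eta)\mapsto(y,\eta-U\xi)$. Then $\rho$ induces the map
\[
L(x,\eta)=(\delta x+\gamma\eta,\ (1-U\alpha)\eta-U\beta x).
\]
The Schur complement of its invertible entry $1-U\alpha$ is $T$. Hence $L$ is left invertible and
\begin{equation}\label{eq:coker}
\coker T\cong\coker L\cong\ul N/\bigl(\Gamma+\rho(\ul X\oplus\ul Q)\bigr).
\end{equation}

Let $W_j$ be the Hilbert space with basis the occurrences of $u_j$ and $u_j^*$. Then $P\oplus Q=\bigoplus_jW_j\otimes(P_j\oplus Q_j)$, and $\Gamma$ is the direct sum of the graphs of the maps $1\otimes u_j$. For a family $h=(h_j)$ of self-adjoint operators on the $W_j$, define an operator on $N$ by
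\[
H(h)=1_Y\oplus\bigoplus_jh_j\otimes(1_{P_j}\oplus-1_{Q_j}).
\]
Write $n_+(h_j)$, $n_-(h_j)$ and $n_0(h_j)$ for the numbers of positive, negative and zero eigenvalues. The positive spectral subspace of $H(h)$ has dimension vector
\[
n(h)=\dim Y+\sum_j\bigl(n_+(h_j)\dim P_j+n_-(h_j)\dim Q_j\bigr).
\]

\begin{lemma}\label{lem:lmi}
There is an $h$, with every $h_j$ invertible, such that $\rho^*H(h)\rho$ is positive definite.
\end{lemma}

\begin{proof}
For $s\in\mathbb R$ let $H(s,h)$ be $H(h)$ with $1_Y$ replaced by $s1_Y$. Each graded positive operator $D$ of trace one on $X\oplus Q$ gives a linear functional $(s,h)\mapsto\Tr(D\rho^*H(s,h)\rho)$. These functionals form a compact convex set. We claim that it does not contain $0$.

Suppose that $D$ gives the zero functional. Diagonalising $D$, choose a unit vector $\zeta\in(X\oplus Q)^\pi$ with $\langle(B\otimes1)\zeta,\zeta\rangle=\Tr(DB)$ for all graded operators $B$. Write $\rho\zeta=(y,(\xi_j,\eta_j)_j)$ with $\xi_j\in W_j\otimes P_j^\pi$ and $\eta_j\in W_j\otimes Q_j^\pi$. Then $y=0$, and
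\[
\langle(h_j\otimes1)\xi_j,\xi_j\rangle=\langle(h_j\otimes1)\eta_j,\eta_j\rangle
\]
for every self-adjoint $h_j$. So the coordinates of $\xi_j$ and of $\eta_j$ in a basis of $W_j$ have the same Gram matrix. Since $P_j^\pi$ and $Q_j^\pi$ are separable and infinite-dimensional, there is a unitary $P_j^\pi\to Q_j^\pi$ taking the first tuple to the second. In the representation defined by these unitaries, $L\zeta=0$. This is impossible because $L$ is left invertible, and the claim follows.

By the separation theorem there is a pair $(s,h)$ at which all our functionals are positive, which means that $\rho^*H(s,h)\rho$ is positive definite. We may increase $s$ until it is positive and then divide by it. A small perturbation makes the $h_j$ invertible.
\end{proof}

\begin{lemma}\label{lem:split}
If $h$ is as in Lemma \ref{lem:lmi}, then $\coker T\cong\ul Z$ for a space $Z$ with $\dim Z=n(h)-\dim X-\dim Q$.
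\end{lemma}

\begin{proof}
The map $\rho$ is injective, and its range lies in a subspace $N'$ of dimension $n(h)$ on which $H(h)$ is positive definite. By \eqref{eq:coker} it suffices to show that $\ul N=\ul{N'}\oplus\Gamma$, for then we can take $Z=N'/\rho(X\oplus Q)$.

The change of coordinates given by the operators $|h_j|^{1/2}\otimes1$ preserves $\Gamma$, so we may assume that $h_j^2=1$. Let $N_\pm$ be the eigenspaces of $H(h)$. Then $N'$ is the graph of a constant map $\kappa:N_+\to N_-$ with $\|\kappa\|<1$. Also $\Gamma$ is the graph of an isometry $\omega:\ul{N_-}\to\ul{N_+}$, made up of copies of the $u_j$ and $u_j^*$. As $\|\omega\kappa\|<1$, the matrix $\left(\begin{smallmatrix}1&\omega\\\kappa&1\end{smallmatrix}\right)$ is invertible, which is what we need.
\end{proof}

A finitely separated graph $(E,C)$ is the same thing as a presentation in which each $P_j$ is one-dimensional: $I=E^0$, $J=C$, and $Q_j$ has a basis vector of degree $r(e)$ for each edge $e$ in the set $j$. In this case $M(\cP)=M(E,C)$ and $\fU(\cP)=C^*(E,C)$. We use from \cite[Theorem 5.2]{AG} the fact that $K_0(C^*(E,C))$ is generated by the classes of the vertex projections.

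\begin{theorem}\label{thm:bergman}
For every presentation $\cP$, the map $M(\cP)\to V(\fU(\cP))$ which sends the generator $i$ to $[e_i]$ is an isomorphism.
\end{theorem}

\begin{proof}
Both sides are inductive limits over the finite subpresentations, so we may assume that $I$ and $J$ are finite.

\emph{Injectivity.} Suppose that $\ul X\cong\ul Y$. Then there is an invertible polynomial $T:\ul X\to\ul Y$. Let $h^1$ be given by Lemma \ref{lem:lmi}. Since $\coker T=0$, Lemma \ref{lem:split} gives $n(h^1)=\dim X+\dim Q$.

Let $\mathcal H$ be the convex set of all $h$ such that $H(h)$ is positive definite on $\rho(0\oplus Q)$. It contains $h^1$. For $\varepsilon>0$ there is a diagonal family $h^0$ for which the quadratic form of $H(h^0)$ is
\[
\|y\|^2+\sum_{k=1}^m\varepsilon^k\bigl(\|\eta_k\|^2-\|\xi_k\|^2\bigr),
\]
where $\xi_k$ and $\eta_k$ are the components in the domain and codomain of $g_k$. Since $\alpha$ is strictly lower triangular, $h^0\in\mathcal H$ when $\varepsilon$ is small. Clearly $n(h^0)=\dim Y+\dim Q$.

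For $h\in\mathcal H$ we have $n(h)-\dim Q\in\N^I$, so we can define
\[
\mu(h)=\Bigl[\,n(h)-\dim Q+\sum_jn_0(h_j)\dim P_j\Bigr]\in M(\cP).
\]
If $h'$ is close to $h$, then $n_+(h_j')=n_+(h_j)+k_j$ and $n_-(h_j')=n_-(h_j)+l_j$, where $k_j,l_j\ge0$ and $k_j+l_j\le n_0(h_j)$. So the vector defining $\mu(h')$ is obtained from the one defining $\mu(h)$ by replacing $l_j$ of the summands $\dim P_j$ by $\dim Q_j$, for each $j$. Thus $\mu$ is locally constant on $\mathcal H$, and hence constant. Therefore $[\dim Y]=\mu(h^0)=\mu(h^1)=[\dim X]$.

\emph{Surjectivity.} We first check that the $[e_i]$ generate $K_0(\fU)$. Let $\cP'$ have generators $I\sqcup J$ and, for each $j$, two relations equating the generator $j$ with $P_j$ and with $Q_j$. This is a separated graph; let $u_j'$ and $u_j''$ be its unitaries. There is a homomorphism $\fU\to\fU(\cP')$ with $u_j\mapsto u_j''u_j'^*$. There is also a homomorphism $\fU(\cP')\to\End(\fU\oplus\bigoplus_j\ul{P_j})$ which sends $e_j$ to the projection onto $\ul{P_j}$, $u_j'$ to the identity and $u_j''$ to $u_j$. Their composite is the corner embedding, and the second sends vertex projections to projections with classes of the form $[\ul X]$. So our assertion follows from the corresponding one for $\fU(\cP')$.

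Consequently every finitely generated projective module $\mathcal M$ satisfies $\ul X\oplus\mathcal M\cong\ul Y$ for some spaces $X$ and $Y$. If $T$ is a polynomial close to the resulting embedding $\ul X\to\ul Y$, then $T$ is left invertible and $\mathcal M$ is still a complement to its range. By Lemma \ref{lem:split}, $\mathcal M\cong\coker T\cong\ul Z$ for some $Z$.
\end{proof}

\begin{corollary}\label{cor:AG}
For every finitely separated graph the natural map $M(E,C)\to V(C^*(E,C))$ is an isomorphism. Every conical commutative monoid is isomorphic to $V(\fU)$ for some $C^*$-algebra $\fU$. Every finitely generated projective module over the full $C^*$-algebra of a free group is free.
\end{corollary}

\begin{proof}
The first statement is a special case of the theorem. For the second, present the monoid by its non-zero elements and their addition table. For the third, take one generator and let every $P_j$ and $Q_j$ be one-dimensional.
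\end{proof}

\section{Projections}\label{sec:proj}

\begin{theorem}\label{thm:V}
Let $(E,\labe,\bool)$ be a weakly left-resolving normal labelled space. Then $[A,F]\mapsto[p_{A,F}]$ defines an isomorphism
\[
M(E,\labe,\bool)\cong V(C^*(E,\labe,\bool)).
\]
\end{theorem}

\begin{proof}
We begin by adjoining a unit. Let $\bool^+$ be the unital Boolean algebra obtained from $\bool$ by adding formal complements $A^c$, with top element $1=\emptyset^c$. Put $r(A^c,a)=r(a)\setminus r(A,a)$. Let $\fA^+$ be $\fA$ with a new unit adjoined, and put $p_{A^c}=1-p_A$. Then $\fA^+$ is the universal unital algebra for (i)--(iv) with $\bool^+$ in place of $\bool$, the same $\bool_J$, and $p_1=1$. Define $M^+$ by (M1)--(M3) with $\bool^+$ in place of $\bool$. The number of symbols $[A,F]$ with $A\notin\bool$ in a word is unchanged by the relations. This gives a homomorphism $M^+\to\N$ with kernel $M(E,\labe,\bool)$. It is compatible with the map $V(\fA^+)\to V(\C)=\N$, whose kernel is $V(\fA)$. So it suffices to show that $M^+\to V(\fA^+)$ is an isomorphism.

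Consider triples $\lambda=(F,\bool_0,\bool_1)$, where $F\subseteq\mathcal A$ is finite and $\bool_0\subseteq\bool_1$ are finite unital subalgebras of $\bool^+$ with $r(A,a)\in\bool_1$ for all $A\in\bool_0$ and $a\in F$. They are directed by inclusion. Call $A\in\bool_0$ \emph{exhausted} if $A\in\bool_J$ and $\labe(AE^1)\subseteq F$. Let $\fA_\lambda$ be the universal unital $C^*$-algebra generated by projections $p_B$ ($B\in\bool_1$) with $p_1=1$ and partial isometries $s_a$ ($a\in F$), subject to (i), (iii), relation (ii) for $A\in\bool_0$, and relation (iv) for exhausted $A$. By universality, $\fA^+=\varinjlim\fA_\lambda$.

Define a presentation $\cP_\lambda$ as follows. Its generators are the atoms of $\bool_1$, together with a symbol $g_A$ for each atom $A$ of $\bool_0$ which is not exhausted. For exhausted atoms put $g_A=0$. Write $|B|$ for the sum of the atoms of $\bool_1$ below $B$, and $e_B$ for the corresponding projection in $\fU(\cP_\lambda)$. For each atom $A$ of $\bool_0$ there is one relation,
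\[
|A|=g_A+\sum_{a\in F}|r(A,a)| .
\]
The right side is non-zero, because a non-empty member of $\bool_J$ emits an edge.

Let $t_{A,a}$ be the component of $u_A^*$ belonging to $a$. It is a partial isometry with initial projection $e_{r(A,a)}$. The range projections of the $t_{A,a}$, $a\in F$, are mutually orthogonal and lie below $e_A$, and their sum is $e_A$ if $A$ is exhausted. For fixed $a$ the sets $r(A,a)$ partition $r(a)$. It follows that $p_B\mapsto e_B$ and $s_a\mapsto\sum_At_{A,a}$ define a homomorphism $\phi:\fA_\lambda\to\fU(\cP_\lambda)$.

In the other direction there is a homomorphism
\[
\psi:\fU(\cP_\lambda)\to\End\Bigl(\fA_\lambda\oplus\bigoplus_Ap_{A,F}\fA_\lambda\Bigr).
\]
It sends $e_B$ to $p_B$, the projection of $g_A$ to the projection onto $p_{A,F}\fA_\lambda$, and $u_A^*$ to the row consisting of the inclusion $p_{A,F}\fA_\lambda\to p_A\fA_\lambda$ and the elements $s_ap_{r(A,a)}$. The composite $\psi\phi$ is the corner embedding. By Theorem \ref{thm:bergman}, $V(\fA_\lambda)$ is therefore generated by the $[p_B]$ and the $[p_{A,F}]$. Passing to the limit shows that $M^+\to V(\fA^+)$ is surjective.

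By (M1)--(M3) there is a homomorphism $M(\cP_\lambda)\to M^+$ with $|B|\mapsto[B,\emptyset]$ and $g_A\mapsto[A,F]$. Using Theorem \ref{thm:bergman} again, form the composite
\[
\theta_\lambda:V(\fA_\lambda)\xrightarrow{V(\phi)}V(\fU(\cP_\lambda))\cong M(\cP_\lambda)\to M^+ .
\]
If $A$ is an atom of $\bool_0$ and $F'\subseteq F$, then $\phi(p_{A,F'})$ has class $g_A+\sum_{a\in F\setminus F'}|r(A,a)|$. Hence $\theta_\lambda([p_{A,F'}])=[A,F']$, and by additivity this holds for all $A\in\bool_0$. Two words in the generators of $M^+$ with the same image in $V(\fA^+)$ have the same image in $V(\fA_\lambda)$ for some large $\lambda$. Applying $\theta_\lambda$ shows that they are equal in $M^+$.
\end{proof}

\begin{corollary}
Under the isomorphism $K_0(\fA)\cong\coker(1-\Phi)$, the positive cone of $K_0(\fA)$ is the submonoid generated by the classes of the functions $\chi_A-\sum_{a\in F}\chi_{r(A,a)}$, where $A\in\bool$ and $F\subseteq\mathcal A$ is finite.
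\end{corollary}

\section{Viewing unitaries as transfer functions}\label{sec:transfer}

\subsection*{A dynamical model}
The projections $s_\mu p_As_\mu^*$, where $\mu$ is a possibly empty word, generate a commutative subalgebra $C_0(X_0)$ of $\fA$ with totally disconnected spectrum. It contains every $p_{A,F}$. The supports $U_a$ of the projections $s_as_a^*$ are disjoint compact open sets, and conjugation by the $s_a$ defines a local homeomorphism $\sigma_0:\bigcup_aU_a\to X_0$. The gauge invariant uniqueness theorem \cite[Corollary 3.10]{BCP} identifies $\fA$ with the $C^*$-algebra of the Deaconu--Renault groupoid of $\sigma_0$. This is the model of \cite{BCM}.

To obtain an everywhere defined map we add tails, as in \cite{DT}. List the $U_a$ as $U_1,U_2,\dots$, padding with empty sets if necessary, and put
\[
X=\bigsqcup_{n\ge0}\Bigl(X_0\setminus\bigcup_{i\le n}U_i\Bigr)\times\{n\},\qquad
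\sigma(x,n)=\begin{cases}(\sigma_0x,0)&\text{if }x\in U_{n+1},\\(x,n+1)&\text{otherwise.}\end{cases}
\]
Then $\sigma:X\to X$ is a local homeomorphism. Its first return map to $X_0\times\{0\}$ is $\sigma_0$, and every point outside $X_0\times\{0\}$ has exactly one preimage. So the groupoid of $\sigma$ reduces on $X_0\times\{0\}$ to that of $\sigma_0$, and $\fA$ is a corner of the $C^*$-algebra $\fO$ of the groupoid of $\sigma$.

Points $x,x'\in X$ lie in the same \emph{orbit} if $\sigma^ix=\sigma^jx'$ for some $i,j$. For $f\in C_c(X,\Z)$ put
\[
\sigma_*f(x)=\sum_{\sigma z=x}f(z),\qquad \Omega(f)=\bigcup_{i\ge0}\sigma^i(\supp f).
\]

\subsection*{Bundles and Fock modules}
Let $Z$ be a finite simplicial complex. A \emph{bundle over $Z$} will mean a Hermitian vector bundle on $Z\times X$ of locally constant finite rank and with compact support. We identify a bundle $W$ with its module of sections, and write $\ul W$ for the induced module over $C(Z)\otimes\fO$. For $y\in C_c(X,\N)$ we let $Y$ denote the trivial bundle of rank $y$. With $Z$ a point, Theorem \ref{thm:V} shows that
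\begin{equation}\label{eq:diag}
\text{every projection over $\fA$ has its range in $\fO^n$ isomorphic to some $\ul Y$.}
\end{equation}
For each orbit $O$ the algebra $\fO$ acts on $\ell^2(O)$. This induces a unital representation of $\End(\ul Y)$ of dimension $\sum_{x\in O}y(x)$.

The algebra $\fO$ is the Cuntz--Pimsner algebra of the usual correspondence of $\sigma$, on which $C_0(X)$ acts faithfully by compact operators. Tensoring with this correspondence is the functor $\sigma_*$ on Hilbert $C_0(Z\times X)$-modules with
\[
(\sigma_*W)(t,x)=\bigoplus_{\sigma z=x}W(t,z).
\]
We recall some standard facts from \cite{Pim,Kat}. For each bundle $W$ there is a canonical unitary $v:\ul{\sigma_*W}\to\ul W$, and $\varphi v=v\,\sigma_*\varphi$ for every bundle map $\varphi$. The \emph{Fock module} is $\cF(Y)=\bigoplus_{n\ge0}\sigma_*^nY$, and $\sigma_*^n\cF(Y)$ is its tail. We lift $v$ to the inclusion $\hat v:\cF(\sigma_*Y)\to\cF(Y)$, and a bundle map $\varphi$ to $\hat\varphi=\bigoplus_n\sigma_*^n\varphi$. The closed span of the operators $\hat v^m\hat\varphi\hat v^{*n}:\cF(Y')\to\cF(Y)$ is the space of \emph{Toeplitz operators}. It contains the compact operators, and its quotient by them is the space of module maps $\ul{Y'}\to\ul Y$.

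An \emph{analytic polynomial} from $Y'$ to $Y$ is a finite sum $S=\sum_nv^nS_n$ with bundle maps $S_n:Y'\to\sigma_*^nY$. It lifts to $\hat S=\sum_n\hat v^n\hat S_n$. The maps $Sv^{-n}$, with $S$ an analytic polynomial from $\sigma_*^nY'$ to $Y$, form an increasing sequence of subspaces. Their union is dense among the module maps $\ul{Y'}\to\ul Y$.

\subsection*{Colligations}
\begin{definition}
A \emph{colligation} from $Y'$ to $Y$ over $Z$ consists of a bundle $W$ and a unitary bundle map
\[
\Lambda=\begin{pmatrix}\delta&\gamma\\\beta&\alpha\end{pmatrix}:Y'\oplus W\to Y\oplus\sigma_*W .
\]
Put $\alpha^{(n)}=(\sigma_*^{n-1}\alpha)\cdots(\sigma_*\alpha)\alpha$, so that $(v\alpha)^n=v^n\alpha^{(n)}$. The colligation is \emph{stable} if $\|\alpha^{(n)}\|<1$ for some $n$. In that case its \emph{transfer function} is
\[
\Theta=\delta+\gamma(1-v\alpha)^{-1}v\beta:\ul{Y'}\to\ul Y .
\]
Its \emph{successor} is the colligation $(W\oplus Y',\ \Lambda\oplus1_{\sigma_*Y'})$ from $\sigma_*Y'$ to $Y$.
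\end{definition}

Stability is an open condition. The transfer function is unitary. Indeed, for $\omega=(1-v\alpha)^{-1}v\beta\xi$ we have $\Lambda(\xi,\omega)=(\Theta\xi,v^*\omega)$, so $\Theta$ is an isometry, and the same argument for $\Lambda^*$ shows that $\Theta^*$ is an isometry. The successor of a stable colligation is stable and has transfer function $\Theta v$.

\begin{lemma}\label{lem:beurling}
To each invertible analytic polynomial $S$ from $Y'$ to $Y$ one can assign a stable colligation $(W_S,\Lambda_S)$, with $W_S$ supported in $Z\times\Omega(y)$, whose transfer function is homotopic to $S$ through invertible maps. Up to isomorphism, this assignment commutes with direct sums and with restriction to subcomplexes of $Z$, sends $1$ to $(0,1)$, and sends $Sv$ to the successor of $(W_S,\Lambda_S)$.
\end{lemma}

\begin{proof}
The operator $\hat S$ is invertible modulo compact operators, so it is bounded below on the tail $\sigma_*^n\cF(Y')$ for large $n$. There it equals $\sigma_*^n\hat S$, whose fibre at $(t,\sigma^nx)$ has the fibre of $\hat S$ at $(t,x)$ as a direct summand. Hence $\hat S^*\hat S$ is invertible. The range $\cR$ of $\hat S$ is therefore complemented, and the projection onto $W=\cF(Y)\ominus\cR$ is compact. So $W$ is a bundle, and it is supported in $Z\times\Omega(y)$ because $\cF(Y)$ is.

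The isomorphism $\hat S:\cF(Y')\to\cR$ takes $\sigma_*^n\cF(Y')$ onto $\sigma_*^n\cR$. Put $Y''=\cR\ominus\sigma_*\cR$. The compression $\Pi:Y'\to Y''$ of $\hat S$ is invertible, and we identify $Y'$ with $Y''$ by the unitary $\Pi|\Pi|^{-1}$. Since $\cF(Y)=Y\oplus\sigma_*\cF(Y)$, we have
\begin{equation}\label{eq:wander}
Y''\oplus W=\cF(Y)\ominus\sigma_*\cR=Y\oplus\sigma_*W .
\end{equation}
This identity defines $\Lambda$. The map $\alpha^{(n)}$ is the restriction to $W$ of the projection onto the $n$th tail. It tends to $0$ in norm because $W$ is finitely generated, so the colligation is stable. The compatibility statements are immediate from the construction. For the last one, note that passing to $Sv$ replaces $\cR$, $W$ and $\Pi$ by $\sigma_*\cR$, $W\oplus Y''$ and $\sigma_*\Pi$.

Write the transfer function as $\Theta=\sum_nv^n\Theta_n$, where $\Theta_0=\delta$ and
\[
\Theta_n=(\sigma_*^n\gamma)(\sigma_*\alpha^{(n-1)})\beta\qquad(n\ge1).
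\]
The norms of the $\Theta_n$ decay geometrically, so $\Theta$ lifts to a Toeplitz operator $\hat\Theta$. Iterating \eqref{eq:wander} shows that the $\Theta_n$ are the components of the inclusion $Y''\subseteq\cF(Y)$. Since $\cR=\bigoplus_n\sigma_*^nY''$, the operator $\hat\Theta$ is an isometry with range $\cR$ which takes $\sigma_*^n\cF(Y')$ onto $\sigma_*^n\cR$.

Thus $\hat S=\hat\Theta D$, where $D=\hat\Theta^*\hat S$ is an invertible Toeplitz operator on $\cF(Y')$. Both $D$ and $D^{-1}$ are lower triangular, and the diagonal part of $D$ is the lift of $|\Pi|$. For $0\le r\le1$, multiply the $n$th subdiagonal of $D$ by $r^n$. This operation is a Poisson integral over the gauge action, so it gives a norm continuous path of Toeplitz operators. It is multiplicative on lower triangular operators, so the path consists of invertibles. Modulo compact operators we obtain a homotopy from $S$ to $\Theta|\Pi|$, and hence to $\Theta$.
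\end{proof}

\section{Perturbing colligations}\label{sec:perturb}

Let $d\ge1$. We call $y\in C_c(X,\N)$ \emph{$d$-thick} if all its non-zero values are at least $d$. This property is preserved by sums and by $\sigma_*$. We say that $w\in C_c(X,\N)$ is \emph{fed by} $y$ if each $x\in\supp w$ has the form $\sigma^nz$ with $z\in\supp y$ and $z,\sigma z,\dots,\sigma^nz\in\supp w$.

\begin{lemma}\label{lem:generic}
Let $y$ and $w$ be $d$-thick, with $w$ fed by $y$, and let $\dim Z\le2d-1$. If $(W,\Lambda)$ is a colligation from $Y'$ to $Y$ over $Z$ and $W$ has rank $w$, then there are stable colligations $(W,\Lambda')$ with $\Lambda'$ arbitrarily close to $\Lambda$.
\end{lemma}

\begin{proof}
Small perturbations of $\Lambda$ on a compact subset of $Z\times X$ extend to small perturbations everywhere, and stability over a simplex is an open condition. So we may assume that $Z$ is a simplex. Then $W$ is trivial, and $\Lambda$ is a continuous family of unitary matrices $\Lambda(t,x)$.

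Put
\[
L(t,x)=\{\xi\in W(t,x):\|\alpha^{(n)}\xi\|=\|\xi\|\text{ for all }n\}.
\]
This is a subspace, and it is zero if and only if $\|\alpha^{(n)}(t,x)\|<1$ for some $n$. Moreover $\Lambda$ maps $L(t,x)$ into $\bigoplus_{\sigma z=x}L(t,z)$. Call $x$ \emph{good} for $\Lambda$ if $L(t,x)=0$ for all $t$. The good points form an open set. For compact $C\subseteq X$, the set $\cO(C)$ of those $\Lambda$ for which all points of $C$ are good is open. We must show that $\cO(\supp w)$ is dense. We shall use two observations.
\begin{itemize}
\item[(a)] Let $C_1\subseteq C_2$ be compact. Suppose that $\cO(C_1)$ is dense, and that each point of $C_2\setminus C_1$ has a compact neighbourhood $C$ in $C_2$ with $\cO(C)$ dense. Then $\cO(C_2)$ is dense. Indeed, for $\Lambda\in\cO(C_1)$ the interiors of finitely many such $C$ cover the points of $C_2$ which are not good, and the remaining points stay good under small perturbations.
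\item[(b)] Let $C\subseteq X$ be compact. A map from $Z\times C$ to a product of unitary groups can be approximated by maps which miss a given semialgebraic set of codimension greater than $\dim Z$. To see this, make the map locally constant in $C$ and apply transversality.
\end{itemize}

For $x\in\supp w$, let the \emph{depth} of $x$ be the least $n$ which occurs in the definition of being fed by $y$. The depth is locally constant, and so is bounded by some $r$. Choose $e$ with $2e>\dim Z+2\max w$, and put $N=(r+1)e$.

\emph{Step 1: if $x$ is not periodic with period at most $N$, then $x$ has a compact neighbourhood $C$ with $\cO(C)$ dense.}

Suppose that $0\ne\xi_0\in L(t,x_0)$. We construct points $x_i$ with $\sigma x_{i+1}=x_i$ and non-zero vectors $\xi_i\in L(t,x_i)$, where $\xi_{i+1}$ is the component of $\Lambda\xi_i$ in $W(t,x_{i+1})$. If possible we choose $x_{i+1}$ of smaller depth than $x_i$. Otherwise we choose any preimage with non-zero component, and call the index $i$ \emph{exceptional}. For exceptional $i$, the vector $\Lambda\xi_i$ is orthogonal to a non-zero summand of the target which depends only on $x_i$. This summand is $Y(t,x_i)$ if $x_i$ has depth $0$, and otherwise it is the sum of the fibres of $W$ at the preimages of smaller depth. Among any $r+1$ consecutive indices one is exceptional, so at least $e$ of $0,\dots,N-1$ are.

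If $x_0$ is not periodic with period at most $N$, then $x_0,\dots,x_{N}$ are distinct. Fix the path and the set of exceptional indices, and regard the matrices $\Lambda(t,x_i)$, $i<N$, as independent variables. For a fixed unit vector $\xi_0$, the non-zero vector $\xi_i$ is determined by the earlier matrices. So each exceptional index imposes on $\Lambda(t,x_i)$ a condition of real codimension at least $2$. Letting $\xi_0$ vary, we see that the tuples of matrices which can occur lie in a semialgebraic set of codimension at least $2e-2\max w>\dim Z$.

Now let $C$ be a small compact open neighbourhood of $x$. The backward paths of length $N$ in $\supp w$ which start in $C$ are then given by finitely many tuples of continuous branches $x_0(\cdot),\dots,x_N(\cdot)$. We may assume that along each tuple the sets $x_i(C)$ are disjoint and all ranks and depths are constant. Applying (b) to each tuple and each set of exceptional indices proves Step 1.

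\emph{Step 2: periodic points.}

Let $P$ be the union of the cycles of length at most $N$ which meet $\supp w$. It is compact, and $\sigma$ restricts to a homeomorphism of $P$. As $\sigma$ is locally injective, $P$ is open in $\sigma^{-1}(P)$. Hence
\[
P'=(\supp w\cap\sigma^{-1}(P))\setminus P
\]
is compact. It contains no periodic point, so $\cO(P')$ is dense by Step 1.

Let $\Lambda\in\cO(P')$, and let $(x_i)_{i\in\Z/m}$ be a cycle of length $m$ in $P$, with $\sigma x_{i+1}=x_i$. Then $\Lambda$ maps $L(t,x_i)$ isometrically into $L(t,x_{i+1})$. If $L(t,x_0)\ne0$, then the composite around the cycle has an eigenvector. So the cycle lies in $\supp w$, and there are complex lines $\ell_i\subseteq W(t,x_i)$ with $\Lambda(t,x_i)\ell_i=\ell_{i+1}$. The tuples of unitary matrices which admit such lines form a semialgebraic set of codimension at least
\[
\sum_i2\bigl((y+\sigma_*w)(x_i)-1\bigr)-\sum_i2\bigl(w(x_i)-1\bigr)
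=2\sum_i\Bigl(y(x_i)+\sum_{\substack{\sigma z=x_i\\ z\ne x_{i+1}}}w(z)\Bigr).
\]
Since $w$ is fed by $y$, some term on the right is non-zero. By thickness the codimension is at least $2d>\dim Z$.

Let $P_m$ be the compact set of points of $P$ with period at most $m$. A point of $P_m\setminus P_{m-1}$ has a compact neighbourhood $C$ in $P_m$ such that $C,\sigma C,\dots,\sigma^{m-1}C$ are disjoint and the ranks are constant on each of them. By (b) and the previous paragraph, $\cO(C)$ is dense. By (a) and induction on $m$, $\cO(P)$ is dense. Finally, Step 1 and (a), applied to $P\subseteq P\cup\supp w$, show that $\cO(\supp w)$ is dense.
\end{proof}

The next lemma will show that the hypotheses of Lemma \ref{lem:generic} hold after passing to successors. Write $\Sigma_ny=\sum_{i<n}\sigma_*^iy$.

\begin{lemma}\label{lem:rank}
Let $y$ and $y'$ be $d$-thick functions whose supports meet the same orbits, with $\supp y'\subseteq\Omega(y)$. Let $g\in C_c(X,\Z)$ be supported in $\Omega(y)$ and satisfy $y-y'=g-\sigma_*g$. Put $w_n=g+\Sigma_ny'$, so that
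\[
\sigma_*^ny'+w_n=y+\sigma_*w_n .
\]
Then for all large $n$ the function $w_n$ is non-negative, $d$-thick and fed by $y$, and its support contains that of $\Sigma_ny'$.
\end{lemma}

\begin{proof}
Choose $r$ so that $C=\bigcup_{i\le r}\sigma^i(\supp y)$ contains $\supp g$ and $\supp y'$. Off $C$ we have $w_n=\Sigma_ny'$. So it suffices to show that $w_n\ge d$ on $C$ for large $n$, for then $\supp w_n=C\cup\supp\Sigma_ny'$ and all the assertions follow. As $w_n$ increases with $n$ and $C$ is compact, we may check this at one point $x\in C$ at a time.

We have $w_n=\Sigma_ny+\sigma_*^ng$. If $\sigma_*^ng(x)=0$ for some $n>r$, then $w_n(x)=\Sigma_ny(x)\ge d$. Otherwise $x\in\sigma^n(C)$ for all $n>r$. By compactness and the hypothesis on orbits, $\sigma^{r'}(C)\subseteq\Omega(y')$ for some $r'$. So $\sigma_*^iy'(x)>0$ for infinitely many $i$, and $w_n(x)\to\infty$.
\end{proof}

Thickness is arranged by a marker argument of the kind familiar from symbolic dynamics.

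\begin{lemma}\label{lem:gather}
Let $y\in C_c(X,\N)$, and suppose that $\sum_{x\in O}y(x)\ge d$ for every orbit $O$ which meets $\supp y$. Then $\ul Y\cong\ul{Y_1}$ for some $d$-thick $y_1$.
\end{lemma}

\begin{proof}
Let $\widetilde Y=\{(x,i):1\le i\le y(x)\}$. By a \emph{move} we mean a homeomorphism from a compact open subset of $X$ onto a compact open subset of $\widetilde Y$ whose first coordinate is locally given by a bisection of the groupoid. If the ranges of finitely many moves partition $\widetilde Y$, and $y_1$ is the sum of the characteristic functions of their domains, then $\ul Y\cong\ul{Y_1}$.

By hypothesis, $\supp y$ is covered by compact open sets $C_1,\dots,C_s$, each of which is the domain of $d$ moves with disjoint ranges. For $i=2,\dots,s$ in turn, delete from $C_i$ the points at which one of its $d$ moves takes a value in the range of a move on an earlier, already reduced, set. All the ranges are now disjoint, and $C=\bigcup_iC_i$ still meets every orbit which meets $\supp y$. By compactness, the rest of $\widetilde Y$ can be partitioned into finitely many ranges of moves with domains in $C$. The resulting function $y_1$ is at least $d$ on $C$ and vanishes elsewhere.
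\end{proof}

\section{Cancellation and unitary groups}\label{sec:unitary}

In this section $\fA$ is the $C^*$-algebra of an arbitrary weakly left-resolving normal labelled space.

\begin{theorem}\label{thm:cancel}
Let $p$ and $q$ be projections in matrix algebras over $\fA$ which generate the same closed ideal $\mathfrak I$ of $\fA$. If they have the same class in $K_0(\mathfrak I)$, then they are equivalent. In particular $V(\fA)$ is separative.
\end{theorem}

\begin{proof}
Take $Z$ to be a point. By \eqref{eq:diag}, $p$ and $q$ correspond to modules $\ul Y$ and $\ul{Y'}$. The representations on the spaces $\ell^2(O)$ show that $\supp y$ and $\supp y'$ meet the same orbits. Replacing $y'$ by $\sigma_*^ry'$ for large $r$, we may assume that $\supp y'\subseteq\Omega(y)$.

Since $q$ is full in $\mathfrak I$, the hypothesis gives $\ul{Y'}^{\,m+1}\cong\ul Y\oplus\ul{Y'}^{\,m}$ for some $m$. Approximate such an isomorphism by $Sv^{-n}$ with $S$ an analytic polynomial. By Lemma \ref{lem:beurling} there is $w\in C_c(X,\N)$, supported in $\Omega(y)$, with
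\[
(m+1)\sigma_*^ny'+w=y+my'+\sigma_*w .
\]
So $g=w-(m+1)\Sigma_ny'$ satisfies the hypotheses of Lemma \ref{lem:rank} with $d=1$. For large $l$ let $W$ be the trivial bundle of rank $w_l$. The bundles $\sigma_*^lY'\oplus W$ and $Y\oplus\sigma_*W$ have the same rank, so there is a unitary bundle map between them. By Lemma \ref{lem:generic} we may take this colligation to be stable. Its transfer function gives $\ul Y\cong\ul{\sigma_*^lY'}\cong\ul{Y'}$. As $\fA$ is a corner of $\fO$, the projections $p$ and $q$ are equivalent over $\fA$.

Finally, if $2[p]=[p]+[q]=2[q]$, then $p$ and $q$ satisfy the hypotheses.
\end{proof}

For a unital $C^*$-algebra $\fB$, stabilisation and Bott periodicity give natural maps $\pi_k(U(\fB))\to\pi_k(U_\infty(\fB))\cong K_{k+1}(\fB)$.

\begin{theorem}\label{thm:U}
Let $p\in M_l(\fA)$ be a projection and put $\fB=pM_l(\fA)p$. Let $d\ge1$, and suppose that $\fB$ has no non-zero representation of dimension less than $d$. Then
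\[
\pi_k(U(\fB))\to K_{k+1}(\fB)
\]
is bijective for $0\le k\le2d-2$ and surjective for $k=2d-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:diag}, the orbit representations and Lemma \ref{lem:gather}, we may assume that $\fB=\End(\ul Y)$ with $y$ $d$-thick. Let $Z$ be a point if $k=0$ and the sphere $S^k$ otherwise. Let $\cG(Y)$ be the set of homotopy classes of maps from $Z$ to $GL(\fB)$. We shall prove that for every $m\ge1$ the stabilisation map
\[
\iota:\cG(Y)\to\cG(Y^{m+1})
\]
is injective for $k\le2d-2$ and surjective for $k\le2d-1$. This suffices, because $GL(\fB)$ deformation retracts onto $U(\fB)$, and for $k\ge1$ we have $\cG(Y)=\pi_k(GL(\fB))\rtimes\pi_0(GL(\fB))$, compatibly with $\iota$.

A colligation \emph{of level $n$} will mean a colligation $(W,\Lambda)$ from $\sigma_*^nY$ to $Y$ with $W$ supported over $\Omega(y)$. Two of these over $Z$ are \emph{concordant} if they are isomorphic to the ends of one over $Z\times[0,1]$. Let $\cC(Y)$ be the direct limit, under passage to successors, of the sets of concordance classes at level $n$. Define $\cS(Y)$ in the same way using only stable colligations and stable concordances.

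Put $T_n=\bigoplus_{i<n}\sigma_*^iY^m$. The $n$th successor of the colligation $(0,1_{Y^m})$ is $(T_n,1_{T_{n+1}})$, and its transfer function is $v^n$. Taking direct sums with it defines maps $\iota:\cC(Y)\to\cC(Y^{m+1})$ and $\iota:\cS(Y)\to\cS(Y^{m+1})$.

\emph{Step 1: the map $\iota$ on $\cG$ is a retract of the map $\iota$ on $\cS$.}

Define $\cS(Y)\to\cG(Y)$ by sending a stable colligation of level $n$ to $\Theta v^{-n}$. In the other direction, represent a class in $\cG(Y)$ by $Sv^{-n}$ with $S$ an invertible analytic polynomial, and send it to $(W_S,\Lambda_S)$. After increasing $n$, any two representatives are joined by an invertible analytic polynomial over $Z\times[0,1]$. So this map is well defined by Lemma \ref{lem:beurling}. The same lemma shows that both maps commute with $\iota$, and that the composite $\cG(Y)\to\cS(Y)\to\cG(Y)$ is the identity.

\emph{Step 2: $\cS(Y)\to\cC(Y)$ is surjective for $k\le2d-1$ and injective for $k\le2d-2$.}

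Consider a colligation of level $n$ over $Z$ or $Z\times[0,1]$. These spaces are connected, so the rank of $W$ is a function $w$ on $X$, and $g=w-\Sigma_ny$ satisfies $g=\sigma_*g$. The successors have ranks $g+\Sigma_{n'}y$ for $n'>n$. By Lemma \ref{lem:rank} with $y'=y$, these ranks are eventually $d$-thick and fed by $y$. So Lemma \ref{lem:generic} makes the colligation stable by an arbitrarily small perturbation, provided the parameter space has dimension at most $2d-1$. If the ends of a concordance were stable, then a small enough perturbation does not change their stable concordance classes. This proves Step 2.

\emph{Step 3: $\iota:\cC(Y)\to\cC(Y^{m+1})$ is bijective for $k\le2d-1$.}

Let $(\widetilde W,\widetilde\Lambda)$ be a colligation of level $n$ for $Y^{m+1}$ over $Z'$, where $Z'$ is $Z$ or $Z\times[0,1]$. In the second case assume that both ends are given as direct sums with $(T_n,1)$. We must deform it to such a direct sum, keeping the ends fixed.

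The rank of $\widetilde W$ is $g+(m+1)\Sigma_ny$ with $g=\sigma_*g$. So it exceeds the rank of $T_n$ by $w=g+\Sigma_ny$. After passing to successors, Lemma \ref{lem:rank} gives
\[
w\ge d\ \text{ on }\supp T_n,\qquad y+\sigma_*w=w+\sigma_*^ny\ge d\ \text{ on }\supp T_{n+1}.
\]
The Stiefel manifold of isometries $\C^a\to\C^{a+b}$ is $2b$-connected, and $\dim Z'\le2d$. Obstruction theory applies over $Z'\times X$, since each compact open subset of it is an inverse limit of finite disjoint unions of copies of $Z'$. By the first inequality we can therefore embed $T_n$ in $\widetilde W$, extending the given embedding at the ends. Write $\widetilde W=W\oplus T_n$, so that
\[
\widetilde\Lambda:(\sigma_*^nY\oplus W)\oplus T_{n+1}\to(Y\oplus\sigma_*W)\oplus T_{n+1}.
\]
By the second inequality, the restriction of $\widetilde\Lambda$ to $T_{n+1}$ is homotopic, relative to the ends, to the inclusion of the last summand. Lifting this homotopy to one of unitaries deforms $\widetilde\Lambda$ to the form $\Lambda\oplus1$, as required.

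\emph{Conclusion.} For $k\le2d-2$, Steps 2 and 3 show that $\cS(Y)\to\cC(Y^{m+1})$ is injective. Hence $\iota$ is injective on $\cS(Y)$. For $k\le2d-1$, they show that $\cS(Y)\to\cC(Y^{m+1})$ is surjective. The function $(m+1)y$ is $2d$-thick and $2d-1\le4d-2$, so $\cS(Y^{m+1})\to\cC(Y^{m+1})$ is injective by Step 2. Hence $\iota:\cS(Y)\to\cS(Y^{m+1})$ is surjective. By Step 1, the same statements hold for $\cG$.
\end{proof}

Recall that $\fB$ is \emph{$K$-stable} if all the inclusions $U(M_m(\fB))\to U(M_{m+1}(\fB))$ are weak homotopy equivalences \cite{Tho}.

\begin{corollary}
Let $\fB=pM_l(\fA)p$ for a projection $p$. Then $U(\fB)/U_0(\fB)\to K_1(\fB)$ is an isomorphism. The algebra $\fB$ is $K$-stable if and only if it has no non-zero finite-dimensional representation.
\end{corollary}

\begin{proof}
The first statement is the case $d=1$ of Theorem \ref{thm:U}. If $\fB$ has no non-zero finite-dimensional representation, apply the theorem to each $M_m(\fB)$ with $d$ arbitrary. Conversely, suppose that there is a unital homomorphism $\fB\to M_e(\C)$. The composite $\pi_{2e+1}(U(\fB))\to K_0(\fB)\to\Z$ factors through the finite group $\pi_{2e+1}(U(e))$, so it is zero. Hence $[1]_0$ is not in the image of the first map, and $\fB$ is not $K$-stable.
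\end{proof}

\begin{corollary}
If $\fA$ is unital and has no non-zero representation of dimension less than $d$, then for $0\le k\le2d-2$,
\[
\pi_k(U(\fA))\cong\begin{cases}\ker(1-\Phi)&\text{if $k$ is even,}\\ \coker(1-\Phi)&\text{if $k$ is odd.}\end{cases}
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:U} with \cite[Theorem 4.4]{BCP}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Example 1 -- Sharpness of the range}
The algebra of a cycle with $d$ vertices, labelled injectively, is $\fB=M_d(C(\T))$. Its irreducible representations have dimension $d$, both its $K$-groups are $\Z$, and
\[
\pi_k(U(\fB))=\pi_k(U(d))\oplus\pi_{k+1}(U(d)).
\]
By Bott's computation, $\pi_{2d}(U(d))=\Z/d!\,\Z$, and $\pi_{2d+1}(U(d))$ is finite. So the map of Theorem \ref{thm:U} is not surjective for $k=2d$. If $d\ge2$, it is not injective for $k=2d-1$.

For $d=1$, injectivity fails at $k=1$ for the Toeplitz algebra $\mathcal T$, which is a graph algebra. Since $\pi_2(U(C(\T)))=0$, the group $\pi_1(U(1+\mathcal K))=\Z$ embeds in $\pi_1(U(\mathcal T))$. Its generator maps to the class of a rank one projection, which is zero in $K_0(\mathcal T)$. We do not compute the homotopy groups beyond the stable range for corners which have finite-dimensional representations.

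\subsection*{Example 2 -- Deaconu--Renault algebras}
Let $X$ be a second countable, locally compact, totally disconnected Hausdorff space, and let $\sigma:U\to X$ be a local homeomorphism defined on an open subset. Partition $U$ into compact open sets $U_a$ on which $\sigma$ is injective. Take $E^0=X$, with an edge labelled $a$ from $x$ to $\sigma x$ for each $x\in U_a$, and let $\bool$ consist of the compact open sets. Then $\bool_J$ consists of the compact open subsets of $U$, and by the gauge invariant uniqueness theorem $C^*(E,\labe,\bool)$ is the $C^*$-algebra of the groupoid of $\sigma$. By \cite{dCK}, this class contains the algebras of countable generalised Boolean dynamical systems.

Here $[A,F]=[A\setminus\bigcup_{a\in F}U_a,\emptyset]$. So Theorem \ref{thm:V} identifies $V(C^*(E,\labe,\bool))$ with the quotient of $C_c(X,\N)$ by the relations $\chi_A=\chi_{\sigma(A)}$ for compact open $A\subseteq U_a$. This is the type semigroup of the groupoid.

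\subsection*{Example 3 -- Crossed products}
In Example 2, let $X$ be compact and $\sigma$ a homeomorphism, so that the algebra is $C(X)\rtimes\Z$. If there is no periodic point of period less than $d$, then there is no non-zero representation of dimension less than $d$. So for $k\le2d-2$ the group $\pi_k(U(C(X)\rtimes\Z))$ is the group of invariants of $C(X,\Z)$ when $k$ is even, and the group of coinvariants when $k$ is odd. For aperiodic $\sigma$ this holds for all $k$.

The monoid $V$ is a finer invariant than the ordered $K_0$-group of \cite{BH}. For the full shift on $\{0,1\}^\Z$, the cylinder sets $[01]$ and $[10]$ have the same class in $K_0$, because adding $[00]$ to them gives two translates of $[0]$. Their projections are not equivalent, since the orbit of $\dots000111\dots$ meets only the first. Thus the condition on ideals in Theorem \ref{thm:cancel} cannot be dropped.

\end{document}
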